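# Weak-instrument robust inference after overidentification testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Instrumental variables (IV) results are often reported only if an overidentification test does not reject. With strong instruments and a correct model, this practice is known not to reduce the coverage of confidence sets. We study the same question with arbitrarily weak instruments, in the homoskedastic linear model with any number of endogenous regressors. The Anderson-Rubin ($AR$), subvector $AR$ and conditional likelihood ratio ($CLR$) tests all keep their level conditional on passing the LIML overidentification test, at every pretest threshold. The $AR$ results hold in finite samples with unknown error variance, and all the results hold asymptotically without normality, uniformly in instrument strength. With one endogenous regressor, we obtain the uniformly most powerful invariant test among those whose size does not depend on the pretest statistic. The choice of tests matters. The score test over-rejects after the LIML pretest, and after the usual 2SLS Sargan pretest the conditional size of $CLR$ tends to one as the number of instruments grows.

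## 1 Introduction

Applied IV work usually guards against two failures. Invalid instruments are screened for with a test of overidentifying restrictions (Anderson & Rubin, 1949; Sargan, 1958). Weak instruments are accommodated by inverting a robust test, such as the $AR$ test, the score test $K$ of Kleibergen (2002) or the $CLR$ test of Moreira (2003). The resulting confidence sets cover at the nominal rate over all samples. However, they tend to be reported only in samples that pass the overidentification test, so the relevant quantity is their coverage conditional on passing.

In this paper we determine whether that coverage is at least nominal when the instruments are valid but possibly weak. The best existing result is due to de Chaisemartin and D'Haultfœuille (2024). They show that passing a pretest cannot cause undercoverage in a correctly specified model, provided that the estimator and the pretested quantities are jointly asymptotically normal and the acceptance regions are convex and symmetric. Their proof uses the Gaussian correlation inequality of Royen (2014). With weak instruments the estimator is not normal and the acceptance region of the pretest is not convex. Guggenberger and Kumar (2012) study the overidentification pretest with locally invalid instruments, on a parameter space that excludes weak instruments. Davidson and MacKinnon (2014) document that the coverage of $AR$ sets given the Sargan statistic can be far from nominal. To our knowledge, validity conditional on passing has not been established for these tests under weak identification.

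We show that the answer is positive for $AR$ and $CLR$ when the pretest is based on LIML. The LIML statistic is the smallest root of a determinantal equation, and the likelihood ratio statistic is, up to a conditioning term, the sum of the other roots. Given Moreira's conditioning statistic, these roots have a totally positive density. Large values of the two statistics therefore go together, and discarding the samples that fail the pretest removes a disproportionate share of false rejections. The density is of the type studied by Dixon (1905), Anderson (1991) and Forrester and Rains (2005). Dykstra and Hewett (1978) made the analogous observation on positive dependence for the unconditional roots of a central Wishart matrix. A separate geometric argument gives finite-sample results with unknown variance, including for the subvector $AR$ test of Guggenberger et al. (2012).

The same density leads to an optimal test. Andrews et al. (2006) show that an overidentified model has no uniformly most powerful (UMP) invariant similar test, and Andrews et al. (2019) find that $CLR$ can fall short of the power envelope. We show that a UMP invariant two-sided test does exist once size is required to be exact given the pretest statistic. It uses the likelihood ratio statistic with a new critical value.

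These conclusions do not follow from robustness to weak instruments alone. If a pretest is passed with probability $p$, the only general bound on the conditional size of a level $\alpha$ test is $\alpha/p$. This is close to $\alpha$ when $p$ is close to one, but it says little when the threshold is strict or the pretest over-rejects. We show that $K$ is oversized after the LIML pretest at every instrument strength, and that the distortion of $CLR$ after the Sargan pretest can be arbitrarily severe.

Section 2 sets out the model and the statistics. Section 3 proves validity after the LIML pretest and Section 4 derives the optimal test. Section 5 gives the negative results, including one for general covariance matrices. The proofs are in the Appendix.

## 2 Linear IV model and test statistics

Consider
$$y=X\beta+u,\qquad X=Z\Pi+V, \tag{2.1}$$
where $y$ is $n\times1$, $X$ is $n\times m$, $Z$ is $n\times k$, and exogenous controls have been partialled out. Let $W=[y\ \ X]$, $\nu=k-m$ and $N=n-k$. We write $P_Z$ for the projection on the columns of $Z$, and $M_Z=I_n-P_Z$.

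**Assumption 2.1.** *$Z$ is nonrandom with rank $k$, $\nu\ge1$ and $N>m\geq1$. The matrix $\Pi$ is unrestricted.*

**Assumption 2.2.** *The rows of $[u\ \ V]$ are i.i.d. $N(0,\Sigma)$, with $\Sigma$ positive definite.*

Assumption 2.1 allows any instrument strength, including $\Pi=0$. Assumption 2.2 makes the instruments valid, and its normality requirement is removed in Section 3.2. Let $\Omega$ be the variance matrix of a row of $W$. Statistics without a hat treat $\Omega$ as known. A hat indicates that it is replaced by $\hat\Omega=W'M_ZW/N$.

### 2.1 Test statistics

For $b\in\mathbb R^m$ and $\bar b=(1,-b')'$, define
$$AR(b)=\frac{\bar b'W'P_ZW\bar b}{\bar b'\Omega\bar b},\qquad J=\inf_b AR(b),\qquad LR(b)=AR(b)-J. \tag{2.2}$$
Here $J$ is the LIML overidentification statistic, and the pretest is *passed* when $J\le c$. The Sargan statistic is $J_{2SLS}=AR(\hat\beta_{2SLS})$. If $\beta=(\beta_1',\beta_2')'$ has blocks of dimensions $m_1\ge1$ and $m_2\ge0$, the subvector statistic is $AR_s(b_1)=\inf_{b_2}AR((b_1',b_2')')$.

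To test $\mathbb H_0:\beta=\beta_0$, let $\varepsilon=y-X\beta_0$. From $\Omega$ we obtain $\sigma^2=\operatorname{Var}(\varepsilon_i)$, $\delta=\operatorname{Cov}(x_i,\varepsilon_i)/\sigma^2$ and a lower triangular $C$ with positive diagonal such that $C'\operatorname{Var}(x_i-\delta\varepsilon_i)C=I_m$. Following Moreira (2003), set
$$S=(Z'Z)^{-1/2}Z'\varepsilon/\sigma,\qquad T=(Z'Z)^{-1/2}Z'(X-\varepsilon\delta')C. \tag{2.3}$$
The entries of $[S\ \ T]$ are independent normals with unit variance. Under $\mathbb H_0$, $\mathbb E[S]=0$ and $\mathbb E[T]=(Z'Z)^{1/2}\Pi C$. Omitting the argument $\beta_0$, we have $AR=S'S$, and the score statistic is $K=S'P_TS$.

The $AR$ and $K$ tests use $\chi^2(k)$ and $\chi^2(m)$ critical values. The $CLR$ test compares $LR$ with the $1-\alpha$ quantile of its null distribution given $T$, for $\alpha\in(0,1)$. For $m>1$ this distribution is studied by Hillier (2009) and Londschien (2025). Our validity results carry over to any larger critical value, such as that of Kleibergen (2007).

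### 2.2 Relation to characteristic roots

Let $\lambda_0\le\dots\le\lambda_m$ be the eigenvalues of $[S\ \ T]'[S\ \ T]$, and $r_1\le\dots\le r_m$ those of $T'T$. The $\lambda_i$ solve $|W'P_ZW-\lambda\Omega|=0$. Thus the pretest is a test that $\mathbb E[S\ \ T]$ has rank at most $m$. Taking traces gives
$$J=\lambda_0,\qquad LR=\sum_{i=1}^m(\lambda_i-r_i). \tag{2.4}$$

Almost surely $0<r_1<\dots<r_m$, and we condition only on such $T$. Let $s_1,\dots,s_m$ be the coordinates of $S$ along the left singular vectors of $T$, and let $Q=S'S-\sum_js_j^2$. Put $r_0=0$, $w_0=Q$ and $w_j=s_j^2$ for $j\geq1$. Under $\mathbb H_0$ and given $T$, the $w_j$ are independent, with $w_0\sim\chi^2(\nu)$ and the others $\chi^2(1)$.

**Lemma 2.3.** *(a) As rational functions of $\lambda$,*
$$\frac{\prod_{i=0}^m(\lambda-\lambda_i)}{\prod_{j=0}^m(\lambda-r_j)}=1-\sum_{j=0}^m\frac{w_j}{\lambda-r_j}. \tag{2.5}$$
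*(b) For $c>0$, $J>c$ if and only if $r_1>c$ and $Q>c+\sum_{j=1}^m cs_j^2/(r_j-c)$.*

Part (a) is the standard secular equation, used in this setting by Londschien (2025). Part (b) implies $J\le Q$, so the pretest is passed with probability at least $\mathbb P(\chi^2(\nu)\le c)$. It also shows that, for $r_1>c$, the acceptance region is bounded by a hyperboloid in $S$ and is not convex.

## 3 Inference after a LIML pretest

A density $f$ on a product of intervals is *multivariate totally positive of order two* (MTP$_2$) if $f(x\vee x')f(x\wedge x')\ge f(x)f(x')$ for all $x,x'$. A random vector is *associated* if any two bounded, coordinatewise nondecreasing functions of it have nonnegative covariance. Every vector with an MTP$_2$ density is associated (Fortuin et al., 1971; Karlin & Rinott, 1980).

**Lemma 3.1.** *Let Assumptions 2.1 and 2.2 and $\mathbb H_0$ hold, and put $r_{m+1}=\infty$. Given $T$, the vector $(\lambda_0,\dots,\lambda_m)$ has a density on $\prod_{i=0}^m(r_i,r_{i+1})$ proportional to*
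$$\prod_{0\le i<l\le m}(\lambda_l-\lambda_i)\ \prod_{i=0}^m\Big\{\lambda_i^{\nu/2-1}e^{-\lambda_i/2}\prod_{j=1}^m|\lambda_i-r_j|^{-1/2}\Big\}. \tag{3.1}$$
*This density is MTP$_2$.*

Conditioning on $T$ removes $\Pi$ and confines each root to its own interval. The roots then interact only through the factors $\lambda_l-\lambda_i$, which gives the following ordering.

**Theorem 3.2.** *Let Assumptions 2.1 and 2.2 and $\mathbb H_0$ hold. For every $t>0$, the probability $\mathbb P(LR>t\mid T,J=j)$ is strictly increasing in $j\in(0,r_1)$.*

**Corollary 3.3.** *Under the same conditions, for every $\Pi$ and $c>0$, the level $\alpha$ $CLR$ and $AR$ tests satisfy*
$$\mathbb P(\text{reject}\mid J\le c)<\alpha<\mathbb P(\text{reject}\mid J>c). \tag{3.2}$$

The corresponding confidence sets therefore cover with probability above $1-\alpha$ among the samples that pass. The first inequality holds for all $c$, so it extends to any rule that reports results with a probability that is nonincreasing in $J$.

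The argument also applies to $d$ structural equations with common regressors and instruments, where $S$ becomes a $k\times d$ matrix.

**Corollary 3.4.** *Let $S$ be $k\times d$ with i.i.d. $N(0,1)$ entries and independent of $T$, where $k\ge m+d$. Given $T$, the ordered eigenvalues of $[S\ \ T]'[S\ \ T]$ are associated.*

In that model the rank statistic of Anderson (1951) is the sum of the $d$ smallest eigenvalues. The likelihood ratio statistic is the sum of the other $m$ minus $\operatorname{tr}(T'T)$. Both are nondecreasing functions of the eigenvalues, so the $CLR$ test again keeps its level after the pretest.

### 3.1 Unknown variance and subvectors

For subvectors or unknown $\Omega$, we use the following inequality in place of the joint density.

**Lemma 3.5.** *Let $\xi\in\mathbb R^\nu$ and $\zeta\in\mathbb R^d$ be independent standard normal vectors with $\nu,d\ge1$, and let $U=\|\xi\|^2+\|\zeta\|^2$. Let $q$ be a positive semidefinite quadratic form on $\mathbb R^d\times\mathbb R^l$. For each fixed $z\in\mathbb R^l$, the probability $\mathbb P(\|\xi\|^2>q(\zeta,z)\mid U=\tau)$ is nondecreasing in $\tau$.*

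The event in the lemma need not be monotone along rays in $(\xi,\zeta)$. Monotonicity appears only after averaging over directions.

**Theorem 3.6.** *Let Assumptions 2.1 and 2.2 hold, with $\beta_1=\beta_{1,0}$. For all $\beta_2$, $\Pi$ and $\Sigma$, and all $t,c>0$,*
$$\mathbb P\big(\widehat{AR}_s(\beta_{1,0})>t\mid\hat J\le c\big)\le\mathbb P\big((k-m_2)F_{k-m_2,N}>t\big), \tag{3.3}$$
*where $F_{k-m_2,N}$ has the $F$ distribution with the indicated degrees of freedom.*

This is a finite-sample statement about feasible statistics. With $m_2=0$ it shows that the classical $AR$ $F$-test keeps its level after the pretest. With $m_2>0$ it shows that the reduced degrees of freedom remain valid after the pretest, however weakly $\beta_2$ is identified.

### 3.2 Non-normal errors

**Assumption 3.7.** *As $n\to\infty$ with $k$ and $m$ fixed, $(Z'Z)^{-1/2}Z'[u\ \ V]$ converges in distribution to a matrix with independent $N(0,\Sigma)$ rows, and $[u\ \ V]'M_Z[u\ \ V]/N\overset{p}{\to}\Sigma$, where $\Sigma$ is positive definite.*

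**Theorem 3.8.** *Let Assumptions 2.1 and 3.7 hold, and let $\Pi=\Pi_n$ be any sequence. Consider the feasible $CLR$ test, or the test comparing $\widehat{AR}_s$ with the $1-\alpha$ quantile of $\chi^2(k-m_2)$. Under the respective null hypothesis, for every $c>0$,*
$$\limsup_{n\to\infty}\ \mathbb P(\text{reject}\mid\hat J\le c)\le\alpha .$$

Since $\Pi_n$ is arbitrary, the bound is uniform in instrument strength. It allows different combinations of the regressors to be identified at different rates. Assumption 3.7 holds, for example, for i.i.d. mean-zero errors with positive definite variance when the largest diagonal element of $P_Z$ tends to zero.

## 4 Optimal testing given the pretest statistic

By (3.2), the $CLR$ test is conservative after a pass and oversized after a failure. We now ask for a test $\phi(S,T)\in[0,1]$ whose size is unaffected by the pretest:
$$\mathbb E[\phi\mid J]=\alpha\quad\text{almost surely under }\mathbb H_0,\text{ for every }\Pi. \tag{4.1}$$
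Such a test has exact size under any reporting rule based on $J$. Conditioning on the statistic that drives selection is the principle of selective inference in Fithian et al. (2014).

Let $m=1$ and $r=T'T$. By Lemma 3.1, the null density of $LR$ given $T$ and $J=j$ is
$$f(x\mid r,j)\propto(x+r-j)(x+r)^{(k-3)/2}x^{-1/2}e^{-x/2},\qquad x>0. \tag{4.2}$$
Let $\kappa(r,j)$ be its $1-\alpha$ quantile, and define $\phi^*=1\{LR>\kappa(r,J)\}$.

For any $\beta$, we have $\mathbb E[S]=a\mu$ and $\mathbb E[T]=b\mu$. Here $\mu=(Z'Z)^{1/2}\Pi$, $a=(\beta-\beta_0)/\sigma$ and $b=\{1-(\beta-\beta_0)\delta\}C$. As in Andrews et al. (2006), a test is invariant and two-sided if $\phi(\pm OS,OT)=\phi(S,T)$ for every orthogonal matrix $O$.

**Theorem 4.1.** *Let Assumptions 2.1 and 2.2 hold with $m=1$. The test $\phi^*$ satisfies (4.1). For every $(a,b,\mu)$, it maximises among all tests satisfying (4.1) the power averaged uniformly over the direction of $\mu$ and the sign of $a$. In particular, it is uniformly most powerful among invariant two-sided tests satisfying (4.1).*

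The critical value requires only a one-dimensional integral. As $r\to\infty$ with $j$ fixed, (4.2) converges to the $\chi^2(1)$ density. Thus $\phi^*$ and $CLR$ agree asymptotically under strong instruments and local alternatives. The theorem also shows that an invariant two-sided test can improve on the power of $\phi^*$ only by giving up (4.1).

## 5 Other tests and pretests

We now show that the conclusion of Corollary 3.3 fails if the test, the pretest or the covariance structure is changed.

**Proposition 5.1.** *Let Assumptions 2.1 and 2.2 and $\mathbb H_0$ hold. For every $\Pi$ and all $t,c>0$,*
$$\mathbb P(K>t\mid J\le c)>\mathbb P(\chi^2(m)>t).$$

Given $T$, the acceptance region of $K$ is convex and symmetric. These properties of a test are therefore not enough under weak identification.

Next, let $x_\alpha$ be the $1-\alpha$ quantile of $\chi^2(1)$. For independent $R\sim\chi^2(1)$ and $Q\sim\chi^2(k-1)$, define
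$$\alpha_k(c)=\mathbb P\big(R>x_\alpha\mid Q+Q^2/R\le c\big). \tag{5.1}$$

**Proposition 5.2.** *Let Assumptions 2.1 and 2.2 and $\mathbb H_0$ hold with $m=1$. For every $c>0$,*
$$\sup_{\Pi,\Sigma}\ \mathbb P(CLR\text{ rejects}\mid J_{2SLS}\le c)\ge\alpha_k(c)>\alpha .$$
*If $c_k$ is the $1-\gamma$ quantile of $\chi^2(k-1)$ for a fixed $\gamma\in(0,1)$, then $\alpha_k(c_k)\to1$ as $k\to\infty$.*

The distortion arises when the instruments are weak and endogeneity is high. The Sargan test then rejects too often, and the samples that pass tend to be those in which $CLR$ rejects. With four instruments and both tests at the 5% level, numerical integration of (5.1) gives approximately $0.11$.

Finally, consider the Gaussian limit experiment with a general covariance matrix, as arises with clustered or serially correlated data. We observe jointly normal $k$-vectors $(g,h)$ with known variance, where $\mathbb E[g-\beta h]=0$. Define
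$$AR(b)=(g-bh)'\operatorname{Var}(g-bh)^{-1}(g-bh),\qquad J=\inf_bAR(b).$$
The conditional $QLR$ test of Andrews and Mikusheva (2016) for $\beta=0$ uses $AR(0)-J$. It conditions on the residual from the population regression of $h$ on $g$.

**Proposition 5.3.** *Let $k=2$, $\beta=0$, $\alpha=0.05$ and $c=x_{0.05}$. There are a positive definite variance matrix and a value of $\mathbb E[h]$ for which the conditional $QLR$ test has $\mathbb P(\text{reject}\mid J\le c)>\alpha$.*

Some restriction on the covariance is thus necessary. Without one, conditional validity can be secured by testing at level $\alpha(1-\gamma)$ after a pretest that has level $\gamma$.

## 6 Conclusion

In the homoskedastic linear IV model, $AR$, subvector $AR$ and $CLR$ confidence sets remain valid after the LIML overidentification test is passed, whatever the strength of the instruments. With one endogenous regressor, conditioning on the pretest statistic gives a test that is exact under any reporting rule based on that statistic, and UMP invariant among such tests. The guarantee fails for the score test, and it can fail badly for $CLR$ after the Sargan test. Researchers who screen their specifications and report $CLR$ sets should therefore screen with the LIML statistic.

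All our results assume valid instruments, so they do not remove the distortions found by Guggenberger and Kumar (2012). We have also not determined whether the $AR$ test remains valid after the Sargan pretest.

# Appendix

## A Proofs for Sections 2 and 3

We repeatedly use Chebyshev's inequality: two functions of one real random variable that are monotone in the same direction have nonnegative covariance.

**Proof of Lemma 2.3.** By the singular value decomposition of $T$, the matrix $[S\ \ T]'[S\ \ T]$ is orthogonally similar to a matrix $G$ with corner entry $S'S$, lower block $\operatorname{diag}(r_1,\dots,r_m)$ and border entries $r_j^{1/2}s_j$. The Schur complement of the lower block in $\lambda I-G$ is
$$\lambda-S'S-\sum_{j=1}^m\frac{r_js_j^2}{\lambda-r_j}=\lambda\Big(1-\sum_{j=0}^m\frac{w_j}{\lambda-r_j}\Big).$$
This gives (a). For (b), $J>c$ means that $G-cI$ is positive definite. That holds if and only if $r_1>c$ and the displayed expression is negative at $\lambda=c$. ∎

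**Proof of Lemma 3.1.** For $w\in(0,\infty)^{m+1}$, the right side of (2.5) increases from $-\infty$ to a positive limit on each interval $(r_i,r_{i+1})$. Hence $\lambda_i\in(r_i,r_{i+1})$. Conversely, for any $(\lambda_0,\dots,\lambda_m)$ in the product of these intervals, partial fractions give (2.5) with
$$w_j=-\frac{\prod_{i=0}^m(r_j-\lambda_i)}{\prod_{l\ne j}(r_j-r_l)}>0. \tag{A.1}$$
The map from $w$ to the roots is therefore a bijection onto that product.

Write $\Delta(\lambda)=\prod_{i<l}(\lambda_l-\lambda_i)$, and define $\Delta(r)$ likewise from $r_0,\dots,r_m$. Since $\partial w_j/\partial\lambda_i=w_j/(\lambda_i-r_j)$, Cauchy's determinant formula and (A.1) give the absolute Jacobian
$$\Big(\prod_jw_j\Big)\frac{\Delta(\lambda)\Delta(r)}{\prod_{i,j}|\lambda_i-r_j|}=\frac{\Delta(\lambda)}{\Delta(r)}.$$
The density of $w$ is proportional to $w_0^{\nu/2-1}\prod_{j\ge1}w_j^{-1/2}\exp(-\sum_jw_j/2)$, and $\sum_jw_j=\sum_i\lambda_i-\sum_jr_j$. Substituting (A.1) gives (3.1).

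Finally, $\partial^2\log(\lambda_l-\lambda_i)/\partial\lambda_i\partial\lambda_l=(\lambda_l-\lambda_i)^{-2}>0$, and every other factor in (3.1) depends on one coordinate. The density is thus a product of MTP$_2$ functions on a product of intervals. ∎

**Proof of Theorem 3.2.** Fix $T$ and $0<j<j'<r_1$. Let $\mathbb E_j$ denote expectation over $(\lambda_1,\dots,\lambda_m)$ given $\lambda_0=j$. This conditional density is MTP$_2$, so the vector is associated. By (3.1), the ratio of the densities at $j'$ and $j$ is proportional to
$$h=\prod_{i=1}^m\frac{\lambda_i-j'}{\lambda_i-j}\in(0,1),$$
which is increasing in each coordinate. By (2.4), $\varphi=1\{LR>t\}$ is nondecreasing in each coordinate, and
$$\mathbb E_{j'}[\varphi]-\mathbb E_j[\varphi]=\operatorname{Cov}_j(\varphi,h)/\mathbb E_j[h].$$

Let $\psi=\min(LR,t+1)$. Where $LR<t+1$, every $\lambda_i$ is at most $r_m+t+1$, and so
$$\frac{\partial h}{\partial\lambda_i}\ge\epsilon:=\frac{j'-j}{(r_m+t+1)^2}\Big(\frac{r_1-j'}{r_1-j}\Big)^{m-1}>0.$$
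It follows that $h-\epsilon\psi$ is nondecreasing in each coordinate. Association gives $\operatorname{Cov}_j(\varphi,h)\ge\epsilon\operatorname{Cov}_j(\varphi,\psi)$. The last covariance is positive, because $\varphi=1\{\psi>t\}$ and $0<\mathbb E_j[\varphi]<1$. ∎

**Proof of Corollary 3.3.** Given $T$, the rejection probability of $CLR$ at $J=j$ is strictly increasing in $j$ by Theorem 3.2. For $AR$ with critical value $t$, it equals $\mathbb P(LR>t-j\mid T,J=j)$, which is nondecreasing and not constant. Both tests reject with probability $\alpha$ given $T$. Hence
$$\mathbb P(\text{reject},\,J\le c\mid T)\le\alpha\,\mathbb P(J\le c\mid T).$$
The inequality is strict when $r_1>c$, an event of positive probability. Integrating over $T$ proves the first inequality in (3.2). The second follows because the unconditional rejection probability is $\alpha$. ∎

**Proof of Corollary 3.4.** Add the columns of $S$ one at a time, and let $\lambda^{(i)}$ be the vector of eigenvalues after $i$ columns have been added. Its entries are almost surely positive and distinct. Given $\lambda^{(i)}$, the vector $\lambda^{(i+1)}$ is distributed as the $m+i+1$ largest eigenvalues of $\operatorname{diag}(\lambda^{(i)},0,\dots,0)+\xi\xi'$, with $\xi\sim N(0,I_k)$. It is conditionally associated by Lemma 3.1. For each $\xi$, it is nondecreasing in $\lambda^{(i)}$ by Weyl's inequality.

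For bounded nondecreasing functions $f_1,f_2$ of $\lambda^{(i+1)}$,
$$\operatorname{Cov}(f_1,f_2)=\mathbb E[\operatorname{Cov}(f_1,f_2\mid\lambda^{(i)})]+\operatorname{Cov}\big(\mathbb E[f_1\mid\lambda^{(i)}],\mathbb E[f_2\mid\lambda^{(i)}]\big).$$
The first term is nonnegative, and so is the second by induction on $i$. ∎

**Proof of Lemma 3.5.** Write $(\xi,\zeta)=\tau^{1/2}(\omega^0,\omega)$, where $(\omega^0,\omega)$ is uniform on the unit sphere. With $\theta=\tau^{-1/2}$, the event is $\|\omega^0\|^2>q(\omega,\theta z)$. After rotating $\mathbb R^d$ and completing the square,
$$q(\omega,\theta z)=\theta^2q_0+\sum_{j=1}^d\kappa_j(\omega_j-\theta v_j)^2,\qquad q_0\geq0,\quad\kappa_j\ge0.$$
It suffices to show that $\mathbb P(\|\omega^0\|^2>s+\sum_j\kappa_j(\omega_j-v_j)^2)$ is nonincreasing in $s\ge0$ and in each $|v_j|$. The first claim is immediate.

For the second, condition on $\omega_l$ for all $l\ne j$. Then $(\omega^0,\omega_j)$ is uniform on a sphere in $\mathbb R^{\nu+1}$. After rescaling, we must show that
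$$H(v)=\mathbb P\big(1-B^2>s+\kappa(B-v)^2\big)$$
is nonincreasing in $v\ge0$, where $B$ has density proportional to $(1-B^2)^{\nu/2-1}$ on $(-1,1)$. We may take $\kappa>0$ and, by monotone convergence, $s>0$.

Let $D=(1+\kappa)(1-s)-\kappa v^2$, which decreases in $v$. If $D\le0$ then $H(v)=0$. Otherwise the event is $B\in(b_-,b_+)$, where $b_\pm=(\kappa v\pm D^{1/2})/(1+\kappa)$ lie in $(-1,1)$. Differentiating the identity $1-b_\pm^2=s+\kappa(b_\pm-v)^2$ gives $db_\pm/dv=\pm\kappa(b_\pm-v)/D^{1/2}$. By the same identity, $H'(v)$ is a positive multiple of
$$\Psi(b_+-v)+\Psi(b_--v),\qquad\Psi(x)=x(s+\kappa x^2)^{\nu/2-1}.$$
The function $\Psi$ is odd. It is increasing, since $\Psi'(x)=(s+\kappa x^2)^{\nu/2-2}\{s+(\nu-1)\kappa x^2\}>0$. The two arguments sum to $-2v/(1+\kappa)\le0$, so $H'(v)\le0$. ∎

**Proof of Theorem 3.6.** Construct $\sigma,\delta,C$ at the true $\beta$, and rotate $\mathbb R^n$ so that $P_Z$ projects on the first $k$ coordinates. Then
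$$\big[\,u/\sigma\ \ \ (X-u\delta')C\,\big]=\begin{bmatrix}S&T\\ e&E\end{bmatrix},$$
where $S$, $e$ and $E$ have i.i.d. $N(0,1)$ entries and are independent of $T$ and of each other. This matrix has the same column space as $W$. Because $C$ is lower triangular, its first column and last $m_2$ columns span the same space as $[y-X_1\beta_{1,0}\ \ X_2]$. The statistics $\hat J$ and $\widehat{AR}_s$ depend only on these spaces.

Condition throughout on $T=[T_1\ \ T_2]$. With $c'=c/N$, the event of failing the pretest is
$$\mathcal F=\big\{[S\ \ T]'[S\ \ T]-c'[e\ \ E]'[e\ \ E]\text{ is positive definite}\big\}.$$
Split $S$ into orthonormal coordinates $(\xi,\zeta,\eta)$. Here $\eta\in\mathbb R^{m_2}$ corresponds to the span of $T_2$, $\zeta\in\mathbb R^{m_1}$ to its orthogonal complement in the span of $T$, and $\xi\in\mathbb R^\nu$ to the remainder. Define
$$U=\|\xi\|^2+\|\zeta\|^2,\quad g=(T_2'T_2)^{-1}T_2'S,\quad h=\frac{(1,0_{m_1}',-g')'}{(1+\|g\|^2)^{1/2}},\quad w=\|[e\ \ E]h\|^2.$$
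Then $U\sim\chi^2(k-m_2)$, and $w\sim\chi^2(N)$ independently of $S$. Moreover, $w$ is a function of $(\eta,e,E)$. Evaluating the ratio that defines $\widehat{AR}_s$ in the direction $h$ gives
$$\widehat{AR}_s\le\frac{NU}{(1+\|g\|^2)w}\le\frac{NU}{w}.$$
Since $NU/w$ is distributed as $(k-m_2)F_{k-m_2,N}$, it is enough to show that $\varphi=1\{NU/w>t\}$ has nonnegative covariance with $1_{\mathcal F}$.

*Step 1: $\mathbb P(\mathcal F\mid U,w)$ is nondecreasing in $U$.* Condition on $(\eta,e,E)$, which is independent of $(\xi,\zeta)$ and determines $w$. If $T'T-c'E'E$ is not positive definite, $\mathcal F$ cannot occur. Otherwise, minimising the quadratic form over its last $m$ arguments shows that $\mathcal F=\{\|\xi\|^2>q\}$, where
$$q=\max_{x\in\mathbb R^m}\big\{c'\|e-Ex\|^2-\|P_TS-Tx\|^2\big\}.$$
This is a quadratic form in $(\zeta,\eta,e)$. It is nonnegative, as can be seen by choosing $x$ with $Tx=P_TS$. Apply Lemma 3.5 with $z=(\eta,e)$, and average over $(\eta,e,E)$ given $w$.

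*Step 2: $\mathbb P(\mathcal F\mid w)$ is nonincreasing in $w$.* Condition on $S$, and take an orthogonal matrix $H$ with first column $h$. The entries of $[e\ \ E]H$ are i.i.d. $N(0,1)$. Rotating its rows to align its first column with the first axis gives
$$H'[e\ \ E]'[e\ \ E]H=vv'+\operatorname{diag}(0,E_*'E_*),\qquad v=(w^{1/2},z')',$$
where $w$, $z\sim N(0,I_m)$ and $E_*$ are independent. Given $E_*$, the event $\mathcal F$ requires $A-c'vv'$ to be positive definite for a fixed matrix $A$. The set $\mathcal C$ of such $v$ is convex and symmetric about the origin.

Marginals of log-concave functions are log-concave (Prékopa, 1973). Hence $x\mapsto\mathbb P((x,z')'\in\mathcal C)$ is even and log-concave, and therefore nonincreasing on $[0,\infty)$. Averaging over $E_*$ and $S$, which are independent of $w$, completes the step.

Now
$$\operatorname{Cov}(\varphi,1_{\mathcal F})=\mathbb E[\operatorname{Cov}(\varphi,1_{\mathcal F}\mid w)]+\operatorname{Cov}\big(\mathbb E[\varphi\mid w],\mathbb P(\mathcal F\mid w)\big).$$
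The first term is nonnegative by Step 1 and Chebyshev's inequality. The second is nonnegative by Step 2, since $\mathbb E[\varphi\mid w]$ is also nonincreasing in $w$. Thus $\mathbb P(NU/w>t,\hat J\le c\mid T)\le\mathbb P(NU/w>t)\,\mathbb P(\hat J\le c\mid T)$. Integrating over $T$ proves (3.3). ∎

**Proof of Theorem 3.8.** All quantities are constructed at the true $\beta$.

*Step 1: the Gaussian model with known variance.* For both tests,
$$\mathbb P(\text{reject},\,J\le c)\le\alpha\,\mathbb P(J\le c). \tag{A.2}$$
For $CLR$ this is Corollary 3.3. For the subvector test, use $(\xi,\zeta,\eta)$ and $U$ from the previous proof. The statistic $AR_s$ is the smallest eigenvalue of $[S\ \ T_2]'[S\ \ T_2]$, so $AR_s\le U$. If $r_1>c$, Lemma 2.3(b) writes $\{J>c\}$ as $\{\|\xi\|^2>q(\zeta,\eta,1)\}$ with $q$ positive semidefinite. If $r_1\le c$, that event is empty. Lemma 3.5 and Chebyshev's inequality give (A.2).

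*Step 2: continuity.* Let $\Gamma(T)=(I_k+TT')^{-1}$, and let $\mathcal G$ be the closure of the set of these matrices. It is compact, and its elements correspond to $r_j\in[0,\infty]$. The number $1/(1+J)$ is the $\nu$-th largest eigenvalue of
$$(I_k+TT'+SS')^{-1}=\Gamma-\frac{\Gamma SS'\Gamma}{1+S'\Gamma S},$$
and $J\le S'S$. Hence $J$ and $LR=S'S-J$ extend continuously to $(S,\Gamma)\in\mathbb R^k\times\mathcal G$.

Fix $\Gamma\in\mathcal G$ and let $S\sim N(0,I_k)$. If $r_1=0$, then $J=0$. Otherwise $J$ is almost surely the unique solution in $(0,r_1)$ of
$$Q=J+\sum_j\frac{Js_j^2}{r_j-J},$$
where terms with $r_j=\infty$ are zero. This solution is strictly increasing in $Q$. In either case $J$ has no atom at a positive value. The same reasoning applies to $AR_s$, with $T_2$ in place of $T$.

Next, $LR+\operatorname{tr}(T'T)$ is the sum of the $m$ largest eigenvalues of $TT'+SS'$, which is convex in $S$. By continuity, $LR$ is convex in $S$ for every $\Gamma\in\mathcal G$. It vanishes at $S=0$ and is positive almost everywhere, because $J\le Q$. It is therefore strictly increasing along almost every ray and has no atoms. Consequently the $CLR$ $p$-value $p(S,\Gamma)$ is continuous, and is uniformly distributed for each $\Gamma$.

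*Step 3: approximation.* The feasible statistics are the same functions of $(\hat S,\hat T)$. We have $\hat T=(\Theta_n+G_n)L_n$, where
$$\Theta_n=(Z'Z)^{1/2}\Pi_nC,\qquad G_n=(Z'Z)^{-1/2}Z'(V-u\hat\delta')C,\qquad L_n=C^{-1}\hat C.$$
By Assumption 3.7, $(\hat S,G_n)\overset d\to(S,G)$ with i.i.d. $N(0,1)$ entries, and the lower triangular matrix $L_n$ converges in probability to $I_m$.

In operator norm, $\|\Gamma(T)-\Gamma(\tilde T)\|\le\|T-\tilde T\|$. This follows by differentiating and using $\|\Gamma(T)\|\le1$ and $\|\Gamma(T)T\|\le1/2$. Also, $\|LL'-I\|\le\epsilon<1$ implies that $\Gamma(TL)$ lies between $\Gamma(T)/(1+\epsilon)$ and $\Gamma(T)/(1-\epsilon)$ in the positive semidefinite order. Both bounds are uniform in $T$, and both apply to the last $m_2$ columns. The bounded Lipschitz distance between the laws of
$$\big(\hat S,\Gamma(\hat T),\Gamma(\hat T_2)\big)\quad\text{and}\quad\big(S,\Gamma(\Theta_n+G),\Gamma(\Theta_{n,2}+G_2)\big)$$
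therefore tends to zero.

By compactness, every subsequence has a further subsequence along which both triples converge in distribution to a common limit. In that limit, $S\sim N(0,I_k)$ is independent of the other two components. By Step 2, the rejection and pretest events have boundaries of probability zero. Hence (A.2) passes to the limit and governs the limiting probabilities for the feasible statistics. The limiting probability of passing is at least $\mathbb P(\chi^2(\nu)\le c)>0$, which completes the proof. ∎

## B Proofs for Sections 4 and 5

**Proof of Theorem 4.1.** By (4.2), $\mathbb E[\phi^*\mid T,J]=\alpha$, so $\phi^*$ satisfies (4.1).

Let $\phi$ satisfy (4.1). For each rational $t$, the bounded function $\mathbb E[(\phi-\alpha)1\{J\le t\}\mid T]$ does not depend on $\Pi$ and has mean zero for every $\Pi$. Under $\mathbb H_0$, the mean of $T$ ranges over $\mathbb R^k$. Completeness of the normal family shows that the function vanishes almost everywhere. Therefore $\mathbb E_0[\phi\mid T,J]=\alpha$, where $\mathbb E_0$ refers to $\mu=0$.

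Relative to $\mu=0$, the likelihood ratio at $(a,b,\mu)$ is proportional to $\exp\{\mu'(aS+bT)\}$. Averaging over the direction of $\mu$ gives a power series in $\|aS+bT\|^2$ with nonnegative coefficients $c_i$. Evaluating the characteristic polynomial of $[S\ \ T]'[S\ \ T]$ at $r$ gives $(S'T)^2=LR\,(r-J)$. After averaging also over the sign of $a$, the likelihood ratio is
$$\Lambda=\frac12\sum_{i\ge0}c_i\{(A+B)^i+(A-B)^i\},$$
where $A=a^2(LR+J)+b^2r$ and $B^2=4a^2b^2LR\,(r-J)$. This is a power series in $A$ and $B^2$ with nonnegative coefficients. Since $J<r$, it is nondecreasing in $LR$ for fixed $(r,J)$.

Let $\Lambda^*$ be its value at $LR=\kappa(r,J)$. Then $\alpha\Lambda^*\le\mathbb E_0[\Lambda\mid T,J]$, so $\Lambda^*$ is integrable. Also $(\phi^*-\phi)(\Lambda-\Lambda^*)\ge0$ everywhere. Hence
$$\mathbb E_0[(\phi^*-\phi)\Lambda]\ge\mathbb E_0[(\phi^*-\phi)\Lambda^*]=0.$$
The left side is the difference in average power. For invariant two-sided tests, which include $\phi^*$, average power equals power. ∎

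**Proof of Proposition 5.1.** Given $T$, we have $K=\sum_js_j^2\sim\chi^2(m)$. If $r_1\le c$, the pretest is always passed. If $r_1>c$, Lemma 2.3(b) gives
$$\mathbb P(J\le c\mid T,s)=\mathbb P\Big(\chi^2(\nu)\le c+\sum_j\frac{cs_j^2}{r_j-c}\Big).$$
This is strictly increasing in $K$ for each direction $s/\|s\|$, and the direction is independent of $K$. The events $\{K>t\}$ and $\{J\le c\}$ are then strictly positively correlated given $T$. Since $\mathbb P(r_1>c)>0$, integrating over $T$ gives the result. ∎

**Proof of Proposition 5.2.** Take unit error variances with correlation $\rho$, and $(Z'Z)^{1/2}\Pi=\eta e_1$, where $\eta>0$ and $e_1$ is the first coordinate vector. For $G\sim N(0,I_k)$ independent of $S$,
$$T=\frac{\eta e_1}{(1-\rho^2)^{1/2}}+G,\qquad f:=(Z'Z)^{-1/2}Z'X=\eta e_1+\rho S+(1-\rho^2)^{1/2}G.$$
The 2SLS error is $b=f'S/f'f$, and $J_{2SLS}=\|S-bf\|^2/(1-2\rho b+b^2)$.

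Let $\rho\uparrow1$, and put $Q=\sum_{j\ge2}S_j^2$. In the limit $f=\eta e_1+S$, $\|S-bf\|^2=\eta^2Q/\|f\|^2$ and $1-b=\eta f_1/\|f\|^2$. Thus, almost surely,
$$J_{2SLS}\to Q+\frac{Q^2}{(\eta+S_1)^2}.$$
At the same time $T'T\to\infty$ and $T/\|T\|\to e_1$. By Lemma 2.3(b), $LR\to S_1^2$ and the $CLR$ critical value tends to $x_\alpha$. Now let $\eta\downarrow0$. All limiting distributions are continuous, so the conditional rejection probability tends to $\alpha_k(c)$.

The conditioning event in (5.1) is $Q\le q(R)$, where $q(x)=\{(x^2+4cx)^{1/2}-x\}/2$ is strictly increasing. Its probability given $R$ is therefore strictly increasing in $R$, which proves $\alpha_k(c)>\alpha$.

For the last claim, let $F$ be the $\chi^2(k-1)$ distribution function. Bounding the exponential factor in its density gives $F(x)/F(x')\le(x/x')^{(k-1)/2}e^{x'/2}$ for $x\le x'$. Hence
$$1-\alpha_k(c_k)\le\frac{F(q(x_\alpha))}{\mathbb P(R>4x_\alpha)\,F(q(4x_\alpha))}\le\frac{e^{q(4x_\alpha)/2}}{\mathbb P(R>4x_\alpha)}\Big(\frac{q(x_\alpha)}{q(4x_\alpha)}\Big)^{(k-1)/2}.$$
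Since $c_k/k\to1$, we have $q(x)\sim(kx)^{1/2}$ for fixed $x$. The ratio in parentheses tends to $1/2$, while the exponential factor is $e^{O(\sqrt k)}$. The bound tends to zero. ∎

**Proof of Proposition 5.3.** Put $D=2c^{1/2}$. For $M,\epsilon>0$, let $S$ and $G$ be independent $N(0,I_2)$ vectors, and set
$$g=S,\qquad h=LS+Me_1+\epsilon G,\qquad L=\begin{bmatrix}0&-M/D\\ D/M&0\end{bmatrix}.$$
The variance of $(g,h)$ is positive definite, and the test conditions on $G$. Since $L^2=-I$, we have $(I-bL)^{-1}=(I+bL)/(1+b^2)$. At $\epsilon=0$ this gives
$$AR(b)=\Big\|S-\frac{(Mb,\ Db^2)'}{1+b^2}\Big\|^2,$$
so $J$ is the squared distance from $S$ to an ellipse. As $M\to\infty$, this distance converges to the distance from $S$ to the pair of lines $S_2=0$ and $S_2=D$.

For fixed $M$, $AR(b)$ converges as $\epsilon\to0$, uniformly in $b$ and locally uniformly in $(S,G)$. To see this, write $b=\tan\theta$ and note that $I\cos\theta-L\sin\theta$ is invertible for every $\theta$. We can therefore choose $\epsilon=\epsilon_M$ so that, pointwise in $(S,G)$ as $M\to\infty$,
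$$J\to\min\{S_2^2,(S_2-D)^2\},\qquad AR(0)-J\to S_1^2+\max\{0,2DS_2-D^2\}.$$
Both limits have continuous distribution functions that are strictly increasing on $[0,\infty)$. The conditional critical value therefore tends to the $0.95$ quantile $t$ of the second limit, and it suffices to prove the inequality for the limiting variables. Note that $t<6$, because the statistic is at most $S'S\sim\chi^2(2)$.

Let $\pi_0=\mathbb P(S_1^2>t)\le0.05$, and let $\Phi$ be the standard normal distribution function. If $S_2\ge3$, then $2DS_2-D^2>8$ and the test rejects. Consequently
$$0.05\ge\pi_0+(1-\pi_0)\Phi(-3)>\pi_0+10^{-3}.$$
The pretest fails exactly when $S_2<-c^{1/2}$ or $S_2>3c^{1/2}$. On the first of these events, the rejection probability is $\pi_0$. Hence
$$\mathbb P(\text{reject}\mid J>c)\le\pi_0+\frac{\Phi(-3c^{1/2})}{\Phi(-c^{1/2})}<\pi_0+10^{-6}<0.05.$$
The unconditional rejection probability is $0.05$, so $\mathbb P(\text{reject}\mid J\le c)>0.05$. The strict inequality persists for all sufficiently large $M$. ∎
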